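# A short proof of the limit theorem for the power variations of fractional Brownian motion in Brownian time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Zeineddine's theorem on the power variations of fractional Brownian motion in Brownian time, based on Tanaka's formula and one Gaussian integration by parts.

## 1. Introduction

Let $X$ be a two-sided fractional Brownian motion with Hurst parameter $H\in(0,1)$, and let $Y$ be an independent standard Brownian motion on $\mathbb R_+$. The process $Z=X\circ Y$ is called *fractional Brownian motion in Brownian time*. For $H=1/2$ it is the iterated Brownian motion, whose variations were studied by Burdzy [2], Khoshnevisan and Lewis [6], and Nourdin and Peccati [7]. For general $H$, the fluctuations of its power variations were found by Zeineddine [14]. The purpose of this note is to give a simpler proof of that result.

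As in [6], one observes $Z$ at the successive times when $Y$ moves to a new point of the grid $2^{-n/2}\mathbb Z$:
$$
T_{0,n}=0,\qquad T_{k+1,n}=\inf\{s>T_{k,n}:\ |Y_s-Y_{T_{k,n}}|=2^{-n/2}\}.
$$
Powers are linear combinations of the Hermite polynomials, given by $H_0=1$ and $H_q(x)=xH_{q-1}(x)-H_{q-1}'(x)$. It is therefore enough to study
$$
V_n^{(q)}(t)=2^{-n\kappa_q}\sum_{k=0}^{\lfloor 2^nt\rfloor-1}H_q\big(2^{nH/2}(Z_{T_{k+1,n}}-Z_{T_{k,n}})\big),\qquad t\ge0,\ q\ge1, \tag{1.1}
$$
where $\kappa_q=1/4$ for odd $q$ and $\kappa_q=3/4$ for even $q$. The constants in the limit are given by
$$
\sigma_q^2=q!\sum_{h\in\mathbb Z}\rho(h)^q,\qquad \rho(h)=\tfrac12\big(|h+1|^{2H}+|h-1|^{2H}-2|h|^{2H}\big). \tag{1.2}
$$

**Theorem 1.1** (Zeineddine [14]). *Fix $N\ge1$. Let $(B^{(1)},\dots,B^{(N)})$ be an $N$-dimensional two-sided Brownian motion independent of $Y$, and let $L_t^x$ be the local time of $Y$. The following hold as $n\to\infty$, in the sense of finite-dimensional distributions.*

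*(1) If $H\le 1/2$, then*
$$
\big\{V_n^{(2r-1)}(t):1\le r\le N\big\}_{t\ge0}\ \xrightarrow{\rm f.d.d.}\ \big\{\sigma_{2r-1}B^{(r)}_{Y_t}:1\le r\le N\big\}_{t\ge0}. \tag{1.3}
$$

*(2) If $H<3/4$, then*
$$
\big\{V_n^{(2r)}(t):1\le r\le N\big\}_{t\ge0}\ \xrightarrow{\rm f.d.d.}\ \Big\{\sigma_{2r}\int_{\mathbb R}L_t^x\,dB^{(r)}_x:1\le r\le N\Big\}_{t\ge0}. \tag{1.4}
$$

The integral in (1.4) is the Brownian motion in random scenery of Kesten and Spitzer [5]. To return to powers, define $a_{r,k}$ and $b_{r,k}$ by
$$
x^{2r-1}=\sum_{k=1}^r a_{r,k}H_{2k-1}(x),\qquad x^{2r}=\sum_{k=0}^r b_{r,k}H_{2k}(x). \tag{1.5}
$$

**Corollary 1.2** ([14]). *Write $\Delta_{k,n}=2^{nH/2}(Z_{T_{k+1,n}}-Z_{T_{k,n}})$. The following hold jointly in $1\le r\le N$.*

*(1) If $H\le1/2$, then*
$$
\Big\{2^{-n/4}\sum_{k=0}^{\lfloor 2^nt\rfloor-1}\Delta_{k,n}^{2r-1}\Big\}_{t\ge0}\ \xrightarrow{\rm f.d.d.}\ \Big\{\sum_{k=1}^r a_{r,k}\sigma_{2k-1}B^{(k)}_{Y_t}\Big\}_{t\ge0}.
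$$

*(2) If $H<3/4$, then*
$$
\Big\{2^{-3n/4}\sum_{k=0}^{\lfloor 2^nt\rfloor-1}(\Delta_{k,n}^{2r}-b_{r,0})\Big\}_{t\ge0}\ \xrightarrow{\rm f.d.d.}\ \Big\{\sum_{k=1}^r b_{r,k}\sigma_{2k}\int_{\mathbb R}L_t^x\,dB^{(k)}_x\Big\}_{t\ge0}.
$$

The proof in [14] treats (1.3) and (1.4) by different arguments. It relies on the theorems of Breuer–Major [1] and Peccati–Tudor [12], and on three local time estimates from [6], one of which is an almost sure uniform rate for crossing numbers. For (1.4) it follows [7] in splitting the sum into four terms and taking three successive limits. The later work [15] on weighted variations uses the same estimates together with Malliavin calculus.

We use none of these results. Given $Y$, the variable $V_n^{(q)}(t)$ is a weighted sum of Hermite polynomials of a stationary Gaussian sequence, and we view the weights as a step function on $\mathbb R$. All that matters is that this function converges in $L^2(\mathbb R)$. That convergence is easy to prove (Lemma 2.1), and it implies the central limit theorem directly (Lemma 2.2). The two parts of Theorem 1.1 then have the same proof, with no decomposition into blocks.

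The ingredients have the following origins. The separation of $X$ from $Y$ in (2.2), and the telescoping in the odd case, are due to Khoshnevisan and Lewis [6, Lemmas 2.4 and 2.5]. Conditioning on the walk goes back to [5]; see [4] for a functional version. Subtracting a discrete Tanaka formula from the continuous one is a known device; see Davis, Obłój and Siorpaes [3, Section 6]. Lemma 2.2 is a weighted Breuer–Major theorem for polynomials, related to the results of Nualart and Zheng [11]. Its proof uses the differential equation for the characteristic function, as in Nualart and Ortiz-Latorre [10]. It also uses the parity argument of Nourdin, Peccati and Yang [9], with Wick's formula in place of Gebelein's inequality. Our contribution is to combine these ideas through $L^2(\mathbb R)$ convergence of the weights.

Section 2 contains the two lemmas and their proofs. Theorem 1.1 and Corollary 1.2 are deduced in Section 3.

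## 2. Preliminaries

Throughout, $\delta=2^{-n/2}$ and $\|\cdot\|$ is the norm of $L^2(\mathbb R)$. The intervals $I_j=(j\delta,(j+1)\delta)$, $j\in\mathbb Z$, are called *cells*. Set
$$
G_j=\delta^{-H}\big(X_{(j+1)\delta}-X_{j\delta}\big).
$$
For every $n$, the sequence $(G_j)_{j\in\mathbb Z}$ is centered, stationary and Gaussian, with covariance $\rho$. A *step function of order $n$* is a function $f$ that is constant on each cell, with value $f(I_j)$, and vanishes on all but finitely many cells. Its values at grid points play no role. For such $f$, put
$$
J_n^{(q)}(f)=\delta^{1/2}\sum_{j\in\mathbb Z}f(I_j)H_q(G_j). \tag{2.1}
$$

### 2.1. Crossing numbers and local time

We use two classical facts about Brownian motion [13, Chapters II and VI]. The exit time $\theta$ of $(-1,1)$ has mean $1$ and finite variance. The local time $L_s^x$ is jointly continuous, vanishes for $x\notin Y([0,s])$, and satisfies Tanaka's formula
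$$
L_s^x=|Y_s-x|-|x|-\int_0^s\operatorname{sgn}(Y_u-x)\,dY_u .
$$
In particular, $s\mapsto L_s=(L_s^x)_{x\in\mathbb R}$ is almost surely continuous with values in $L^2(\mathbb R)$.

Write $S_k=Y_{T_{k,n}}$ and $S_{k+1}-S_k=\varepsilon_k\delta$, where $\varepsilon_k=\pm1$. Let $\chi_k$ be the indicator of the cell with endpoints $S_k$ and $S_{k+1}$. With $K=\lfloor2^nt\rfloor$, the signed and the rescaled total crossing numbers are
$$
\mathcal D_{n,t}=\sum_{k<K}\varepsilon_k\chi_k,\qquad \mathcal L_{n,t}=\delta\sum_{k<K}\chi_k .
$$
They are step functions of order $n$ that depend only on $Y$. If the $k$th step crosses $I_j$, the corresponding summand in (1.1) is $H_q(\varepsilon_kG_j)=\varepsilon_k^qH_q(G_j)$. Since $2^{-n/4}=\delta^{1/2}$, we get
$$
V_n^{(q)}(t)=J_n^{(q)}(\mathcal D_{n,t})\quad(q\text{ odd}),\qquad V_n^{(q)}(t)=J_n^{(q)}(\mathcal L_{n,t})\quad(q\text{ even}). \tag{2.2}
$$

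**Lemma 2.1.** *Fix $t\ge0$ and let $D_t(x)=\mathbf 1_{\{x<Y_t\}}-\mathbf 1_{\{x<0\}}$. Then $\|\mathcal D_{n,t}-D_t\|\to0$ and $\|\mathcal L_{n,t}-L_t\|\to0$ in probability.*

*Proof.* By the strong Markov property and scaling, $\tau=T_{K,n}$ is a sum of $K$ independent copies of $\delta^2\theta$. Hence $t-\delta^2<E\tau\le t$ and $\operatorname{Var}\tau\le t\delta^2\operatorname{Var}\theta$, so $\tau\to t$ in probability.

Off the grid, $\varepsilon_k\chi_k(x)=\mathbf 1_{\{x<S_{k+1}\}}-\mathbf 1_{\{x<S_k\}}$. The sum defining $\mathcal D_{n,t}$ telescopes, and
$$
\|\mathcal D_{n,t}-D_t\|^2=|Y_\tau-Y_t|\to0\quad\text{in probability}.
$$

Now take $x$ off the grid, and let $\bar x$ be the midpoint of its cell. Then
$$
|S_{k+1}-\bar x|-|S_k-\bar x|=\operatorname{sgn}(S_k-x)(S_{k+1}-S_k)+\delta\chi_k(x).
$$
Indeed, both sides vanish if the step crosses this cell, and otherwise $S_k$ and $S_{k+1}$ lie on the same side of it. Sum over $k<K$ and compare with Tanaka's formula at time $\tau$. With $g(y)=|Y_\tau-y|-|y|$, and $\bar Y_s=S_k$ for $T_{k,n}<s\le T_{k+1,n}$, this gives
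$$
\mathcal L_{n,t}(x)-L_\tau^x=\big[g(\bar x)-g(x)\big]+\int_0^\tau\big[\operatorname{sgn}(Y_s-x)-\operatorname{sgn}(\bar Y_s-x)\big]\,dY_s .
$$
The first bracket is at most $\delta$ in modulus, and vanishes unless $x$ lies between the grid points $0$ and $Y_\tau$. The second is at most $2$ in modulus, and vanishes unless $x$ lies between $Y_s$ and $\bar Y_s$, which are at distance at most $\delta$. Itô's isometry and Fubini's theorem give
$$
E\|\mathcal L_{n,t}-L_\tau\|^2\le2\delta^2E|Y_\tau|+8\delta E\tau\le2\delta^2\sqrt t+8\delta t\to0,
$$
where we used $EY_\tau^2=K\delta^2\le t$. Finally, $\|L_\tau-L_t\|\to0$ in probability, because $\tau\to t$ in probability. ∎

### 2.2. A central limit theorem for weighted sums

We use three elementary Gaussian identities (see, e.g., [8]). The first is
$$
E[H_p(G_j)H_q(G_k)]=\mathbf 1_{\{p=q\}}\,q!\,\rho(j-k)^q .
$$
The second is integration by parts:
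$$
E[G_j\Phi(G)]=\sum_k\rho(j-k)E[\partial_k\Phi(G)]
$$
for any smooth function $\Phi$ of finitely many coordinates that has polynomial growth together with its gradient. The third is Wick's formula: the expectation of a product of centered jointly Gaussian variables is the sum, over all pairings of the factors, of the products of the covariances of the pairs.

**Lemma 2.2.** *Let $H<3/4$, and let $Q$ be a finite set of positive integers of the same parity. If $1\in Q$, assume that $H\le1/2$. For $q\in Q$, let $f_{q,n}$ be deterministic step functions of order $n$ such that $\|f_{q,n}-f_q\|\to0$ as $n\to\infty$, possibly along a subsequence. Then, along the same subsequence,*
$$
E\exp\Big(i\sum_{q\in Q}J_n^{(q)}(f_{q,n})\Big)\longrightarrow\exp\Big(-\frac12\sum_{q\in Q}\sigma_q^2\|f_q\|^2\Big).
$$

*Proof.* We have $|\rho|\le1$ and $\rho(h)=O(|h|^{2H-2})$, and $\rho$ vanishes off $0$ when $H=1/2$. Hence $\sum_h\rho(h)^2<\infty$, and $\sum_h|\rho(h)|^q<\infty$ for $q\in Q$. Below, $C$ denotes constants independent of $n$ and of the summation indices.

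Put $w_{q,j}=\delta^{1/2}f_{q,n}(I_j)$ and $w_j=\sum_{q\in Q}|w_{q,j}|$. Since
$$
|w_{q,j}|=\|f_{q,n}\mathbf 1_{I_j}\|\le\|f_{q,n}-f_q\|+\|f_q\mathbf 1_{I_j}\|
$$
and the cells are disjoint with length $\delta\to0$, we have
$$
\sum_jw_j^2\le C,\qquad\max_jw_j\to0. \tag{2.3}
$$
The variable under study is $F=\sum_jP_j(G_j)$, where $P_j=\sum_{q\in Q}w_{q,j}H_q$.

*(a) The variance.* We have
$$
s_n^2:=EF^2=\sum_{q\in Q}q!\sum_{h\in\mathbb Z}\rho(h)^q\int_{\mathbb R}f_{q,n}(x)f_{q,n}(x+h\delta)\,dx .
$$
The integral is bounded by $C$. For fixed $h$ it tends to $\|f_q\|^2$, by continuity of translations in $L^2(\mathbb R)$. By dominated convergence, $s_n^2\to\sum_{q\in Q}\sigma_q^2\|f_q\|^2$.

*(b) Integration by parts.* Let $R_j=\sum_{q\in Q}w_{q,j}H_{q-1}$, so that $P_j(x)=xR_j(x)-R_j'(x)$. Let $\varphi(x)$ be $x$ or $e^{iux}$. Integrating by parts with $\Phi(G)=R_j(G_j)\varphi(F)$ and summing over $j$, we obtain
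$$
E[F\varphi(F)]=E[\Gamma\varphi'(F)],\qquad\Gamma=\sum_{j,k}\rho(j-k)A_{jk},\qquad A_{jk}=R_j(G_j)P_k'(G_k).
$$
The first choice of $\varphi$ gives $E\Gamma=s_n^2$. The second shows that $\psi(u)=Ee^{iuF}$ satisfies $\psi'(u)=-uE[\Gamma e^{iuF}]$. Therefore
$$
|\psi'(u)+s_n^2u\,\psi(u)|\le|u|\sqrt{\operatorname{Var}\Gamma}.
$$
Integrating the derivative of $e^{s_n^2u^2/2}\psi(u)$ over $[0,1]$ gives
$$
\big|Ee^{iF}-e^{-s_n^2/2}\big|\le\tfrac12\sqrt{\operatorname{Var}\Gamma}.
$$
By (a), it remains to show that $\operatorname{Var}\Gamma\to0$.

*(c) The variance of $\Gamma$.* The elements of $Q$ have the same parity. Hence $A_{jk}$ is a linear combination of monomials in $(G_j,G_k)$ of bounded and *even* total degree, with coefficients at most $Cw_jw_k$ in modulus.

Apply Wick's formula to the product of one monomial of $A_{jk}$ and one of $A_{j'k'}$. The pairings with no pair linking the two monomials add up to the product of their expectations. Every other pairing has at least two linking pairs, because the degrees are even. As $|\rho|\le1$, it follows that
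$$
|\operatorname{Cov}(A_{jk},A_{j'k'})|\le C\,w_jw_kw_{j'}w_{k'}\big[\rho(j-j')^2+\rho(j-k')^2+\rho(k-j')^2+\rho(k-k')^2\big].
$$
Multiply by $|\rho(j-k)\rho(j'-k')|$ and sum over the four indices. By symmetry, the four terms contribute equally. Setting $\eta_n=\sup_j\sum_k|\rho(j-k)|w_k$ and using $2w_jw_{j'}\le w_j^2+w_{j'}^2$, we get
$$
\operatorname{Var}\Gamma\le C\eta_n^2\sum_{j,j'}w_jw_{j'}\rho(j-j')^2\le C\eta_n^2\sum_jw_j^2\sum_h\rho(h)^2\le C\eta_n^2 .
$$
Finally, for every integer $M\ge1$, the Cauchy–Schwarz inequality and (2.3) give
$$
\eta_n\le(2M+1)\max_kw_k+C\Big(\sum_{|h|>M}\rho(h)^2\Big)^{1/2}.
$$
The first term tends to $0$ as $n\to\infty$, and the second is arbitrarily small for large $M$. Thus $\eta_n\to0$. ∎

## 3. Proof of Theorem 1.1

### 3.1. Proof of (1.3) and (1.4)

For (1.3), take $Q=\{1,3,\dots,2N-1\}$, $c_{n,t}=\mathcal D_{n,t}$ and $c_t=D_t$. For (1.4), take $Q=\{2,4,\dots,2N\}$, $c_{n,t}=\mathcal L_{n,t}$ and $c_t=L_t$. Since $\int D_t\,dB^{(r)}=B^{(r)}_{Y_t}$, in both cases the claimed limit of $V_n^{(q)}(t)$ is $\sigma_q\int c_t\,dB^{(\lceil q/2\rceil)}$.

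Fix times $t_1,\dots,t_d\ge0$ and real numbers $\lambda_{q,l}$, for $q\in Q$ and $1\le l\le d$. Set
$$
f_{q,n}=\sum_l\lambda_{q,l}\,c_{n,t_l},\qquad f_q=\sum_l\lambda_{q,l}\,c_{t_l}.
$$
These functions depend only on $Y$. By (2.2),
$$
\xi_n:=\sum_{q,l}\lambda_{q,l}V_n^{(q)}(t_l)=\sum_{q\in Q}J_n^{(q)}(f_{q,n}).
$$
The same linear combination of the claimed limits is $\xi=\sum_{q\in Q}\sigma_q\int f_q\,dB^{(\lceil q/2\rceil)}$. Given $Y$, it is centered Gaussian with variance $\sum_{q\in Q}\sigma_q^2\|f_q\|^2$.

By Lemma 2.1, every subsequence has a further subsequence along which $\|f_{q,n}-f_q\|\to0$ almost surely for all $q\in Q$. Since $X$ is independent of $Y$, we may apply Lemma 2.2 with $Y$ frozen. Along this further subsequence, almost surely,
$$
E[e^{i\xi_n}\mid Y]\longrightarrow\exp\Big(-\frac12\sum_{q\in Q}\sigma_q^2\|f_q\|^2\Big)=E[e^{i\xi}\mid Y].
$$
By bounded convergence, $Ee^{i\xi_n}\to Ee^{i\xi}$ along it, and therefore along the full sequence. As the $\lambda_{q,l}$ are arbitrary, Lévy's continuity theorem gives (1.3) and (1.4). ∎

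### 3.2. Proof of Corollary 1.2

By (1.5), the two normalized sums in the corollary equal $\sum_{k=1}^ra_{r,k}V_n^{(2k-1)}(t)$ and $\sum_{k=1}^rb_{r,k}V_n^{(2k)}(t)$, respectively. These are fixed linear functions of the vectors in (1.3) and (1.4), so the corollary follows from Theorem 1.1. ∎
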